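\documentclass{amsart}
\usepackage{amssymb,amsmath,mathtools,bm,stmaryrd,hyperref}

\newcommand{\f}{{\bm f}}
\newcommand{\g}{{\bm g}}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\jac}{\mathfrak j}
\newcommand{\C}{\mathbb C}
\newcommand{\Poly}{\mathcal S}
\newcommand{\del}{\partial}
\newcommand{\D}{\mathsf D}
\newcommand{\Dsg}{\mathsf D_{\mathrm{sg}}}
\newcommand{\Sg}{\mathsf S}
\newcommand{\K}{\mathsf K}
\newcommand{\T}{\mathsf T}
\newcommand{\A}{\mathsf A}
\newcommand{\kos}{/\!\!/}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\xra}{\xrightarrow}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
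\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{chunk}[theorem]{ }
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{Construction}[theorem]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title[Equivariant equivalences]{Equivariant equivalences in derived and singularity categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\f$ and $\f'$ be regular sequences in a commutative ring $Q$, and let $I$ be a finitely generated ideal. We prove that if $\f\equiv\f'$ modulo $I^3$, then the objects annihilated by $I$ in the derived categories of $Q/(\f)$ and $Q/(\f')$ form equivalent categories, compatibly with cohomology operators. If the congruence holds modulo $I^4$, the equivalence respects exact triangles. The same holds for singularity categories when $Q$ is noetherian, and both exponents are optimal. This strengthens Pollitz's isomorphisms of Ext modules, which we also extend to pairs of complexes under a weaker congruence. One application is a supply of triangle equivalences between singularity categories of rings of different characteristics.
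\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a commutative ring, and let $\f=f_1,\ldots,f_n$ and $\f'=f_1',\ldots,f_n'$ be Koszul-regular sequences in $Q$, for instance regular ones. Set $R=Q/(\f)$ and $R'=Q/(\f')$. We address the following question: \emph{Which parts of the derived categories of $R$ and $R'$ agree when $\f$ and $\f'$ are congruent, term by term, modulo a given ideal?}

For hypersurfaces and Tor against the residue field, the question goes back to Avramov \cite{VPD}, Jorgensen \cite{Jor}, and Avramov and Iyengar \cite[2.1]{AvI}. The most general answer that we know of is a theorem of Pollitz \cite[5.7]{Pol}: \emph{Suppose that an ideal $I$ contains $\f$ and $\f'$, that $M$ is a $Q/I$-module, and that $\f\equiv\f'$ modulo $I\ann_Q(M)$. Then, for every complex $N$ of $Q/I$-modules, $\Ext^*(M,N)$ and $\Tor_*(M,N)$ are the same over $R$ and over $R'$, as modules over the ring of cohomology operators.}

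Our first step, Theorem \ref{t:ext}, allows $M$ to be a complex and removes the requirement that $I$ annihilate $M$. Write $\Poly=Q[\chi_1,\ldots,\chi_n]$ for the ring of cohomology operators.

\begin{Theorem}
Let $I$ and $J$ be ideals with $\f\equiv\f'$ modulo $IJ$. For all complexes $M$ of $R/JR$-modules and $N$ of $R/IR$-modules there are natural isomorphisms of graded $\Poly$-modules
\[
\Ext_R^*(M,N)\cong\Ext_{R'}^*(M,N)\quad\text{and}\quad \Tor^R_*(M,N)\cong\Tor^{R'}_*(M,N).
\]
\end{Theorem}

Pollitz's theorem is the case where $M$ is a module and $(\f)\subseteq I\subseteq J$. These isomorphisms need not respect Yoneda products. For $I=J$, Theorem \ref{t:product} gives a closed formula for the change in the product, and this leads to our main result.

For a $Q$-linear triangulated category $\T$, let $\T[I]$ be the full subcategory of objects $X$ with $I\cdot\id_X=0$. The subcategory $\D(R)[I]$ of the derived category contains all complexes of $R/IR$-modules, but is usually much larger. For noetherian $R$, let $\Sg(R)$ be the idempotent completion of the singularity category $\Dsg(R)$. Here $\Sg(R)[I]$ is often all of $\Sg(R)$. The following combines Theorems \ref{t:derived} and \ref{t:sing} with Example \ref{e:sharp}.

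\begin{Theorem}
Let $I$ be a finitely generated ideal with $\f\equiv\f'$ modulo $I^3$.
\begin{enumerate}
\item There is a $Q$-linear equivalence $\D(R)[I]\simeq\D(R')[I]$. It commutes with suspension, cohomology operators and restriction to $\D(Q)$, and it fixes every complex of $R/IR$-modules.
\item If $Q$ is noetherian, there is a $Q$-linear equivalence $\Sg(R)[I]\simeq\Sg(R')[I]$ that commutes with suspension.
\item If $\f\equiv\f'$ modulo $I^4$, these equivalences can be chosen to preserve and reflect Toda brackets and exact triangles.
\end{enumerate}
Neither of the exponents $3$ and $4$ can be lowered.
\end{Theorem}

The rings $R$ and $R'$ need not contain a field, and there need not be a homomorphism between them. This gives a finite determinacy theorem which applies where the rings themselves cannot be isomorphic; see Corollary \ref{c:determinacy} and Example \ref{e:mixed}.

\begin{Theorem}
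Let $(R,\m)$ and $(R',\m')$ be complete local complete intersections of the same dimension. If $\m^s$ annihilates $\Dsg(R)$ for some $s\ge1$ and $R/\m^{4s}\cong R'/\m'^{4s}$, then $\Dsg(R)$ and $\Dsg(R')$ are triangle equivalent. In particular, each isolated hypersurface singularity of positive dimension over a perfect field of characteristic $p$ has the same singularity category as some local ring in which $p$ is a nonzerodivisor.
\end{Theorem}

No power of $I$ is enough to obtain a linear equivalence of DG categories. The examples showing this, in Theorem \ref{t:complex}, have an interest of their own. They include uncountably many nonisomorphic isolated surface singularities in $\C^3$ with the same $\C$-linear triangulated singularity category. Thus the theorem of Hua and Keller \cite{HK}, which recovers such a singularity from its DG singularity category, fails without the DG structure. Kalck \cite[Section 1]{Kal} had remarked that no such example was known.

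The proofs build on several earlier ideas. As in \cite{Pol}, we use the universal resolutions of Avramov and Buchweitz \cite{CD2} and resolve over an enlarged Koszul complex. In place of the inductively constructed homotopies of \cite{Pol}, we use an explicit isomorphism whose failure to be multiplicative can be computed exactly. The resulting product is an odd analogue of Gerstenhaber's deformations by commuting derivations \cite{Ger}. For the residue field, the dependence of products and higher products on the low order terms of the equations is known from Sj\"odin \cite{Sjo} and Dyckerhoff \cite{Dyc}. Detecting exact triangles by Toda brackets is due to Heller \cite{Hel}. Triangle equivalences without DG lifts appear in \cite{Sch,RV,RSV}; the examples in \cite{RV} exploit large transcendence degree, and those in \cite{RSV} use truncated $A_\infty$-functors.

Section 2 collects facts on triangulated categories, and Section 3 describes $\D(R)$ by curved modules. Section 4 contains the central computation, Theorem \ref{t:twist}. It is applied to derived categories in Section 5 and to singularity categories in Section 6.

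\section{Homological Preliminaries}

Gradings are homological, $[-,-]$ is the graded commutator, and tensor products of maps obey the Koszul sign rule.

\begin{chunk}
A DG module over a DG algebra $A$ is \emph{semifree} if it is the union of a chain $0=F(0)\subseteq F(1)\subseteq\cdots$ of DG submodules whose successive quotients are direct sums of suspensions of $A$. Every DG module has a semifree resolution, and the derived category $\D(A)$ is equivalent to the homotopy category of semifree DG modules. It is idempotent complete. Restriction along a quasi-isomorphism of DG algebras is an equivalence of derived categories. See \cite[Section 6]{FHT} and \cite{Kel}.
\end{chunk}

\begin{chunk}\label{sg}
For a noetherian ring $R$, the category $\Dsg(R)$ is the Verdier quotient of $\D^b(\operatorname{mod}R)$ by the perfect complexes. Its idempotent completion $\Sg(R)$ is triangulated \cite{BS}. If $R$ is Gorenstein local, then $\Dsg(R)$ is the stable category of maximal Cohen--Macaulay modules \cite[4.4.1]{Buc}. Its morphism modules are then finitely generated, and if $R$ is also complete, then $\Dsg(R)\simeq\Sg(R)$ by the Krull--Schmidt property.

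Let $R=Q/(f)$ with $Q$ regular local and $f\ne0$. Each object of $\Dsg(R)$ comes from a matrix factorization $BC=f\cdot\id=CB$; see \cite{Eis}. If $\vartheta$ is any derivation of $Q$, then applying it to these equations gives a null-homotopy for $\vartheta(f)$. This is the familiar reason that $\vartheta(f)$ annihilates $\Dsg(R)$.
\end{chunk}

\begin{chunk}\label{koszul}
Let $\T$ be a $Q$-linear triangulated category and $I=(g_1,\ldots,g_m)$ an ideal. We write $X\kos g$ for the cone of $g\cdot\id_X$, and $X\kos\g$ for the iterated cone on $g_1,\ldots,g_m$. The subcategory $\T[I]$ is closed under suspensions, finite sums and summands. If $X\in\T[I]$ and $g\in I$, then $X\kos g\cong X\oplus\Sigma X$. By induction, each $X\in\T[I]$ is a summand of $X\kos\g$.
\end{chunk}

\begin{chunk}\label{toda}
Let $X\xra{u}Y\xra{v}Z\xra{z}W$ be morphisms in $\T$ with $vu=0$ and $zv=0$. Choose an exact triangle $X\xra{u}Y\xra{i}C\xra{\pi}\Sigma X$. The \emph{Toda bracket} $\langle z,v,u\rangle$ is the set of $\theta\colon\Sigma X\to W$ for which some $\gamma\colon C\to Z$ satisfies $\gamma i=v$ and $z\gamma=\theta\pi$. It does not depend on the triangle, and it is a coset of the subgroup
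\[
z\circ\Hom_\T(\Sigma X,Z)+\Hom_\T(\Sigma Y,W)\circ\Sigma u ,
\]
called its indeterminacy. Exact functors send brackets into brackets.

Let $\A\subseteq\T$ and $\A'\subseteq\T'$ be full subcategories closed under $\Sigma^{\pm1}$, and let $\Phi\colon\A\to\A'$ be an additive equivalence commuting with $\Sigma$. We say that $\Phi$ \emph{preserves brackets} if $\Phi\langle z,v,u\rangle=\langle\Phi z,\Phi v,\Phi u\rangle$ for all such sequences in $\A$. Since $\Phi$ identifies the indeterminacies, it suffices that these two sets always meet.
\end{chunk}

\begin{lemma}\label{l:toda}
Suppose that $\Phi\colon\A\to\A'$ preserves brackets.
\begin{enumerate}
\item If $\T$ and $\T'$ are idempotent complete, then the induced equivalence between the closures of $\A$ and $\A'$ under summands preserves brackets.
\item A triangle with vertices in $\A$ is exact if and only if its image is exact.
\end{enumerate}
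\end{lemma}
\begin{proof}
(1) Write each of $X,Y,Z,W$ as a retract of an object of $\A$, with inclusion $\iota$ and retraction $\rho$. Put $\tilde u=\iota u\rho$, and define $\tilde v$ and $\tilde z$ likewise. The new sequence is the direct sum of the old one and a sequence of zero maps. Hence $\iota\theta\Sigma\rho\in\langle\tilde z,\tilde v,\tilde u\rangle$ for each $\theta\in\langle z,v,u\rangle$. The map $\rho(-)\Sigma\iota$ sends the new indeterminacy into the old one, so
\[
\langle z,v,u\rangle=\rho\,\langle\tilde z,\tilde v,\tilde u\rangle\,\Sigma\iota .
\]
The same formula holds in $\T'$, and the claim follows.

(2) If $X\xra{u}Y\xra{v}Z\xra{z}\Sigma X$ is exact, then $\id\in\langle z,v,u\rangle$, and so $\id\in\langle\Phi z,\Phi v,\Phi u\rangle$. Thus there is a morphism $(\id,\id,\gamma)$ from an exact triangle on $\Phi u$ to the image triangle. For $V\in\A'$, the functor $\Hom_{\T'}(V,-)$ turns both triangles into long exact sequences; for the second one this holds because $\Phi$ is an equivalence. By the five lemma, $\Hom_{\T'}(V,\operatorname{cone}\gamma)=0$ for all $V\in\A'$. As $\operatorname{cone}\gamma$ lies in the triangulated subcategory generated by $\A'$, it is zero. So the image triangle is exact. For the converse, use a quasi-inverse of $\Phi$.
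\end{proof}

\section{Universal Resolutions and Curved Modules}

The material of this section is known; see \cite{CD2,BW,Pos}. We include short arguments because our complexes are unbounded.

Let $E=Q\langle\xi_1,\ldots,\xi_n\mid\del\xi_i=f_i\rangle$ be the Koszul complex on $\f$. We assume that $\f$ is \emph{Koszul-regular}, which means that $E\to R$ is a quasi-isomorphism, and we identify $\D(R)$ with $\D(E)$. Set $\Poly=Q[\chi_1,\ldots,\chi_n]$ with $|\chi_i|=-2$, and let $\Gamma$ be the graded $R$-dual of $R\otimes_Q\Poly$.

\begin{chunk}\label{universal}
For a semifree DG $E$-module $F$, let $U_E(F)$ be $\Gamma\otimes_QF$ with differential $1\otimes\del+\sum_i\chi_i\otimes\xi_i$. The augmentation $U_E(F)\to R\otimes_EF$ is a quasi-isomorphism of semiprojective complexes of $R$-modules. Indeed, for $F=E$ the source is the tensor product over $R$ of $n$ complexes, each the sum of $R$ and a contractible complex. The general case follows by induction along a semifree filtration and passage to the union.

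Consequently, if $F\to M$ is a semifree resolution over $E$ of a complex of $R$-modules, then
\[
\Ext_R^*(M,N)=\h(\Hom_R(U_E(F),N))\quad\text{and}\quad\Tor^R_*(M,N)=\h(U_E(F)\otimes_RN).
\]
The action of $\Poly$ on $\Gamma$ induces the cohomology operators; see \cite[2.4, 3.1]{CD2}.
\end{chunk}

\begin{chunk}\label{curved}
In this paragraph $\Poly$ may be any commutative ring graded in even degrees. For $w\in\Poly_{-2}$, a \emph{$w$-curved module} is a graded $\Poly$-module $X$ with an $\Poly$-linear map $d$ of degree $-1$ such that $d^2=w$. For two such modules, $\Hom_\Poly(X,Y)$ is a complex with differential $D=[d,-]$. The homotopy category $\K(\Poly,w)$ is triangulated by the usual suspensions and mapping cones.

Suppose that $u,v,z$ are cycles of degree $0$ as in \ref{toda}, with $vu=D\alpha$ and $zv=D\beta$. Then $z\alpha-\beta u$, viewed as a map $\Sigma X\to W$, represents an element of $\langle z,v,u\rangle$. To see this, take $\gamma=(v,\alpha)$ on the cone $Y\oplus\Sigma X$; then $z\gamma-D(\beta,0)=(0,z\alpha-\beta u)$.
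\end{chunk}

\begin{chunk}
Return to $\Poly=Q[\chi_1,\ldots,\chi_n]$ and put $w=\sum_if_i\chi_i$. For a graded $Q$-module $F$, let $F\llbracket\chi\rrbracket$ be the graded module of homogeneous power series in the $\chi_i$ with coefficients in $F$. Every $\Poly$-linear map is $(\chi)$-adically continuous, so
\[
\Hom_\Poly(F\llbracket\chi\rrbracket,G\llbracket\chi\rrbracket)=\Hom_Q(F,G)\llbracket\chi\rrbracket .
\]
If $F$ is a DG $E$-module, then $F\llbracket\chi\rrbracket$ with $d=\del+\sum_i\chi_i\xi_i$ is a $w$-curved module, denoted $\wh F$. This defines a DG functor that commutes with suspensions and cones.
\end{chunk}

\begin{proposition}\label{p:embed}
On semifree DG $E$-modules, $F\mapsto\wh F$ induces a fully faithful exact functor $\D(R)\to\K(\Poly,w)$. The induced isomorphisms on graded morphism modules are $\Poly$-linear. Restriction to $\D(Q)$ is given by reduction modulo $(\chi)$.
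\end{proposition}
\begin{proof}
Let $F$ and $G$ be semifree, and let $G\to N$ be a quasi-isomorphism to a complex of $R$-modules, for example $N=R\otimes_EG$. Consider the commutative square
\[
\begin{array}{ccl}
\Hom_E(F,G)&\longrightarrow&\Hom_\Poly(\wh F,\wh G)\\
\downarrow&&\qquad\downarrow\\
\Hom_E(F,N)&\longrightarrow&\Hom_\Poly(\wh F,\wh N)=\Hom_R(U_E(F),N).
\end{array}
\]
The left map is a quasi-isomorphism because $F$ is semifree, and the bottom one is a quasi-isomorphism by \ref{universal}. The right map is an $\Poly$-linear map of $(\chi)$-adically complete complexes. On each associated graded piece it is a finite sum of suspensions of $\Hom_Q(F,G)\to\Hom_Q(F,N)$, which is a quasi-isomorphism since $F$ is semifree over $Q$. So the right map is a quasi-isomorphism, and hence so is the top one. The last assertion holds since $\wh F/(\chi)\wh F=F$.
\end{proof}

\section{Perturbations}

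In this section $\Poly$ is a commutative ring graded in even degrees. Fix $w\in\Poly_{-2}$ and $g_1,\ldots,g_m\in\Poly_0$, and let $I$ be the ideal of $\Poly_0$ generated by the $g_a$.

\begin{chunk}\label{action}
A \emph{Koszul action} on a $w$-curved module $X$ is a list of $\Poly$-linear endomorphisms $\sigma_1,\ldots,\sigma_m$ of degree $1$ with
\[
[d,\sigma_a]=g_a,\qquad[\sigma_a,\sigma_b]=0,\qquad\sigma_a^2=0 .
\]
The suspension $\Sigma X$ has the action for which the canonical map $X\to\Sigma X$ commutes with each $\sigma_a$ in the graded sense. Let $\K_\g(w)$ be the category of $w$-curved modules with Koszul action and \emph{all} morphisms of $\K(\Poly,w)$ between them.

For objects $X,Y$ of $\K_\g(w)$, define operators on $\Hom_\Poly(X,Y)$ by
\[
L_a(x)=\sigma_ax\qquad\text{and}\qquad\delta_a(x)=[\sigma_a,x].
\]
Each $\delta_a$ is a derivation for composition. The defining relations give
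\begin{equation}\label{relations}
\begin{gathered}
{[D,L_a]}=g_a,\qquad L_a^2=\delta_a^2=0,\\
[D,\delta_a]=[\delta_a,\delta_b]=[\delta_a,L_b]=[L_a,L_b]=0 .
\end{gathered}
\end{equation}
In particular, $I$ annihilates $\h(\Hom_\Poly(X,Y))$.
\end{chunk}

\begin{Construction}\label{const}
Let $c=(c_{ab})$ be an $m\times m$ matrix over $\Poly_{-2}$. Put
\[
w^c=w+\sum_{a,b}c_{ab}g_ag_b\qquad\text{and}\qquad d^c=d+\sum_{a,b}c_{ab}g_a\sigma_b .
\]
Then $(d^c)^2=w^c$ and $[d^c,\sigma_a]=g_a$. Thus each $X\in\K_\g(w)$ yields an object $X^c\in\K_\g(w^c)$ with the same underlying module and the same action. The differential of $\Hom_\Poly(X^c,Y^c)$ is $D^c=D+\sum c_{ab}g_a\delta_b$. Writing $\mu$ for composition, we define
\[
\phi_c=\prod_{a,b}(1-c_{ab}L_a\delta_b),\qquad
\Theta_c=\prod_{a,b}(1+c_{ab}\,\delta_a\otimes\delta_b),\qquad
x*_cy=\mu\Theta_c(x\otimes y).
\]
By \eqref{relations}, the operators $L_a\delta_b$ commute with one another and square to zero, and so do the operators $\delta_a\otimes\delta_b$. Therefore
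\begin{equation}\label{additive}
(X^c)^{c'}=X^{c+c'},\qquad\phi_{c+c'}=\phi_{c'}\phi_c,\qquad\Theta_{c+c'}=\Theta_{c'}\Theta_c .
\end{equation}
\end{Construction}

\begin{theorem}\label{t:twist}
The map $\phi_c\colon\Hom_\Poly(X,Y)\to\Hom_\Poly(X^c,Y^c)$ is an $\Poly$-linear isomorphism of complexes. It fixes every map that commutes with the Koszul actions. For composable $x$ and $y$,
\[
\phi_c(x)\,\phi_c(y)=\phi_c(x*_cy).
\]
In particular, $*_c$ is associative and $D$ is a derivation for it.
\end{theorem}
\begin{proof}
The inverse of $\phi_c$ is $\phi_{-c}$, and $\phi_c(x)=x$ when every $\delta_b(x)$ is zero. Since $\phi_c$ commutes with every $\delta_a$, the map $\phi_c\otimes\phi_c$ commutes with every $\Theta_{c'}$. So \eqref{additive} reduces the remaining claims to a matrix with one nonzero entry. Call this entry $c$, let $(a,b)$ be its position, and write $\phi=1-cL_a\delta_b$.

By \eqref{relations}, $DL_a\delta_b=g_a\delta_b+L_a\delta_bD$ and $\delta_bL_a\delta_b=0$. Hence
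\[
D^c\phi=D+cg_a\delta_b-c(g_a\delta_b+L_a\delta_bD)=\phi D .
\]

For the product formula put $\varepsilon=(-1)^{|x|}$. The definition of $\delta_a$ and the relation $\sigma_a^2=0$ give
\[
\varepsilon\sigma_ax-x\sigma_a=\varepsilon\delta_a(x),\qquad
\sigma_a\delta_b(x)\sigma_a=\varepsilon\sigma_a\delta_a\delta_b(x)=-\varepsilon\sigma_a\delta_b\delta_a(x).
\]
Using $\delta_b(xy)=\delta_b(x)y+\varepsilon x\delta_b(y)$ and $\delta_b^2=0$, we obtain
\begin{align*}
\phi(x)\phi(y)-\phi(xy)
&=c(\varepsilon\sigma_ax-x\sigma_a)\delta_b(y)+c^2\sigma_a\delta_b(x)\sigma_a\delta_b(y)\\
&=\varepsilon c\,\delta_a(x)\delta_b(y)-\varepsilon c^2\sigma_a\,\delta_b\delta_a(x)\,\delta_b(y)\\
&=\phi\bigl(\varepsilon c\,\delta_a(x)\delta_b(y)\bigr).
\end{align*}
This is the desired formula, because $x*_cy=xy+\varepsilon c\,\delta_a(x)\delta_b(y)$.
\end{proof}

\begin{theorem}\label{t:curved}
\leavevmode
\begin{enumerate}
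\item If the entries of $c$ lie in $I\Poly$, then $X\mapsto X^c$ and $\h(\phi_c)$ define an isomorphism of categories $\K_\g(w)\to\K_\g(w^c)$. It commutes with suspension and is $\Poly$-linear on graded morphism modules.
\item If the entries of $c$ lie in $I^2\Poly$, then this isomorphism preserves brackets.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $x$ and $y$ be cycles. Each $\delta_a$ sends cycles to cycles, so $x*_cy-xy$ is a sum of cycles multiplied by elements of $I$. By \ref{action} it is a boundary. Thus $\h(\phi_c)$ respects composition of classes of all degrees. It fixes the identities and the canonical maps $X\to\Sigma X$, so it is a functor commuting with $\Sigma$. Its inverse is given by $-c$.

(2) By \eqref{additive} we may assume that $c$ has one nonzero entry, in position $(a,b)$, and that this entry is $sg_pg_q$ for some $s\in\Poly_{-2}$ and some indices $p,q$. Let $u,v,z,\alpha,\beta$ be as in \ref{curved}.

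We replace the factor $g_q$ by an indeterminate $T$ of degree $0$. By Theorem \ref{t:twist}, applied over $\Poly[T]$, the product
\[
x*_Ty=xy+(-1)^{|x|}Tsg_p\,\delta_a(x)\delta_b(y)
\]
on the complexes $\Hom_\Poly(-,-)[T]$ is associative, and $D$ is a derivation for it. Set
\[
\alpha_T=\alpha+Ts\,\sigma_p\delta_a(v)\delta_b(u)\qquad\text{and}\qquad
\beta_T=\beta+Ts\,\sigma_p\delta_a(z)\delta_b(v).
\]
Then $D\alpha_T=v*_Tu$ and $D\beta_T=z*_Tv$. By associativity,
\[
\theta(T)=z*_T\alpha_T-\beta_T*_Tu=\theta_0+\theta_1T+\theta_2T^2
\]
is a cycle. As $D$ does not involve $T$, each coefficient $\theta_j$ is a cycle. Since $g_q$ annihilates homology, $\theta(g_q)$ is homologous to $\theta_0=z\alpha-\beta u$. So $\theta(g_q)$ represents an element of $\langle z,v,u\rangle$.

Now set $T=g_q$, so that $*_T$ becomes $*_c$, and write $\phi=\phi_c$. Theorem \ref{t:twist} gives
\begin{gather*}
D^c\phi(\alpha_{g_q})=\phi(v)\phi(u),\qquad D^c\phi(\beta_{g_q})=\phi(z)\phi(v),\\
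\phi(\theta(g_q))=\phi(z)\phi(\alpha_{g_q})-\phi(\beta_{g_q})\phi(u).
\end{gather*}
By \ref{curved}, $\phi(\theta(g_q))$ represents an element of $\langle\phi z,\phi v,\phi u\rangle$. This suffices, by \ref{toda}.
\end{proof}

\section{Equivariant Equivalences}

From now on $\f$ and $\f'$ are Koszul-regular sequences of length $n$ in $Q$, and $\Poly=Q[\chi_1,\ldots,\chi_n]$ acts through the cohomology operators over both $R$ and $R'$.

\begin{chunk}\label{algebra}
Suppose that $f_i'-f_i=\sum_{b=1}^mh_{ib}g_b$ for some $h_{ib},g_b\in Q$. Set
\[
A=E\langle\zeta_1,\ldots,\zeta_m\mid\del\zeta_b=g_b\rangle\qquad\text{and}\qquad\xi_i'=\xi_i+\sum_bh_{ib}\zeta_b .
\]
Then $\del\xi_i'=f_i'$, and the elements $\xi_i'$ and $\zeta_b$ form a basis of $A_1$. So the subalgebra $E'$ generated by the $\xi_i'$ is the Koszul complex on $\f'$, and $A=E'\langle\zeta_1,\ldots,\zeta_m\rangle$. A semifree DG $A$-module is therefore semifree over both $E$ and $E'$, and it defines an object in each of $\D(R)$ and $\D(R')$.
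\end{chunk}

\begin{theorem}\label{t:ext}
Let $I$ and $J$ be ideals with $f_i-f_i'\in IJ$ for each $i$. For complexes $M$ over $R/JR=R'/JR'$ and $N$ over $R/IR=R'/IR'$, there are isomorphisms of graded $\Poly$-modules, natural in $M$ and $N$:
\begin{enumerate}
\item $\Ext_R^*(M,N)\cong\Ext_{R'}^*(M,N)$;
\item $\Tor^R_*(M,N)\cong\Tor^{R'}_*(M,N)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Use \ref{algebra} with $h_{ib}\in I$ and $g_b\in J$. The complex $M$ is a DG $A$-module on which $A_1$ acts as zero. Let $F\to M$ be a semifree resolution over $A$, and put $\ov R=R/IR$. Since $\xi_i'-\xi_i\in IA$, there is an equality of DG $\Poly$-modules
\[
\ov R\otimes_RU_E(F)=\ov R\otimes_{R'}U_{E'}(F).
\]
Apply $\Hom_{\ov R}(-,N)$ and $-\otimes_{\ov R}N$, and use \ref{universal}. Naturality in $N$ is clear. Naturality in $M$ holds because morphisms lift to $A$-linear maps of resolutions, uniquely up to $A$-linear homotopy.
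\end{proof}

\begin{remark}
The ideal $IJ$ cannot be enlarged. If $(\f)\subseteq I\cap J$, then
\[
\Tor_1^R(Q/J,Q/I)\cong(I\cap J)/(IJ+(\f)).
\]
Suppose that $Q$ is noetherian, that $\f$ lies in $IJ$, and that $\f'$ lies in $I\cap J$ but not in $IJ$. Then the module obtained over $R'$ is a proper quotient of the one obtained over $R$, so the two are not isomorphic.
\end{remark}

\begin{notation}\label{n}
Let $I=(g_1,\ldots,g_m)$ and suppose that $f_i-f_i'\in I^r$ for each $i$, where $r\geq2$. Write
\[
f_i'-f_i=\sum_{a,b}t_{iab}g_ag_b\quad\text{with }t_{iab}\in I^{r-2},\qquad\text{and set}\quad c_{ab}=\sum_it_{iab}\chi_i .
\]
We use \ref{algebra} with $h_{ib}=\sum_at_{iab}g_a$. For a DG $A$-module $F$, multiplication by the $\zeta_a$ is a Koszul action on the curved module $\wh F$ formed over $E$. We have
\[
w^c=\sum_if_i'\chi_i\qquad\text{and}\qquad d^c=\del+\sum_i\chi_i\xi_i' .
\]
Thus $\wh F^{\,c}$ is exactly the curved module formed from $F$ over $E'$.
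\end{notation}

\begin{theorem}\label{t:product}
Adopt Notation \ref{n}, and let $\phi$ be the isomorphism of Theorem \ref{t:ext}(1) for $J=I$ and these choices. For complexes $L,M,N$ of $R/IR$-modules and classes $x\in\Ext_R^*(M,N)$ and $y\in\Ext_R^*(L,M)$, the Yoneda products satisfy
\[
\phi(x)\,\phi(y)=\phi\Bigl(\mu\prod_{a,b}(1+c_{ab}\,\delta_a\otimes\delta_b)(x\otimes y)\Bigr).
\]
Here $\mu$ is the product over $R$, and $\delta_a$ is the derivation of cohomological degree $-1$ induced by $[\zeta_a,-]$.
\end{theorem}
\begin{proof}
Let $F\to M$ and $\epsilon\colon G\to N$ be semifree resolutions over $A$. As $\epsilon\zeta_a=0$, we have $\epsilon\phi_c(x)=\epsilon x$ for all $x\in\Hom_\Poly(\wh F,\wh G)$. So $\h(\phi_c)$ corresponds to $\phi$ under Proposition \ref{p:embed}. Now apply Theorem \ref{t:twist}.
\end{proof}

\begin{theorem}\label{t:derived}
Adopt Notation \ref{n} with $r\ge3$. There is an equivalence
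\[
\Phi\colon\D(R)[I]\longrightarrow\D(R')[I]
\]
with the following properties.
\begin{enumerate}
\item It commutes with suspension, and the maps $\Ext_R^*(X,Y)\to\Ext_{R'}^*(\Phi X,\Phi Y)$ are $\Poly$-linear.
\item It commutes with restriction to $\D(Q)$. In particular, $\h(\Phi X)\cong\h(X)$.
\item It fixes semifree DG $A$-modules and $A$-linear morphisms between them. In particular, it fixes complexes of $R/IR$-modules, and on their Ext modules it is the isomorphism of Theorem \ref{t:ext}.
\item If $r\geq4$, then $\Phi$ preserves brackets, and a triangle in $\D(R)[I]$ is exact if and only if its image is exact.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\A$ and $\A'$ be the categories whose objects are the semifree DG $A$-modules, with morphisms taken in $\D(R)$ and in $\D(R')$, respectively. By Proposition \ref{p:embed} and Notation \ref{n}, the assignments $F\mapsto\wh F$ and $F\mapsto\wh F^{\,c}$ embed them fully into $\K_\g(w)$ and $\K_\g(w^c)$. These embeddings are restrictions of fully faithful exact functors, so they identify Toda brackets.

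The entries of $c$ lie in $I^{r-2}\Poly$. Hence Theorem \ref{t:curved} gives an isomorphism $\Phi\colon\A\to\A'$ that is the identity on objects, satisfies (1), and preserves brackets when $r\geq4$. It satisfies (2) because $\phi_c$ is the identity modulo $(\chi)$. It satisfies (3) by Theorem \ref{t:twist} and the proof of Theorem \ref{t:product}.

Next we show that $\D(R)[I]$ is the closure of $\A$ under summands. On a DG $A$-module, $\zeta_a$ is an $E$-linear null-homotopy for $g_a$, so the objects of $\A$ lie in $\D(R)[I]$. Conversely, let $F$ be a semifree DG $E$-module in $\D(R)[I]$. By \ref{koszul}, it is a summand of $F\kos\g=A\otimes_EF$, which belongs to $\A$.

The same argument applies over $R'$. So $\Phi$ extends to an equivalence $\D(R)[I]\to\D(R')[I]$, since these are idempotent completions of $\A$ and $\A'$. Properties (1) and (2) pass to summands, and (4) follows from Lemma \ref{l:toda}.
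\end{proof}

\section{Singularity Categories}

In this section $Q$ is noetherian.

\begin{theorem}\label{t:sing}
If $f_i-f_i'\in I^3$ for each $i$, then there is a $Q$-linear equivalence
\[
\Psi\colon\Sg(R)[I]\longrightarrow\Sg(R')[I]
\]
that commutes with suspension. If $f_i-f_i'\in I^4$ for each $i$, then $\Psi$ can be chosen to preserve brackets and to preserve and reflect exact triangles.
\end{theorem}
\begin{proof}
Adopt Notation \ref{n} with $r=3$ or $r=4$, respectively, and let $\Phi$ be as in Theorem \ref{t:derived}. Let $\mathcal F$ be the class of semifree DG $A$-modules with bounded homology that have a basis which is finite in each degree and empty in degrees $\ll0$. Each member of $\mathcal F$ defines objects of $\Sg(R)[I]$ and $\Sg(R')[I]$.

\emph{Summands.} Any $Y\in\D^b(\operatorname{mod}R)$ has a semifree resolution $G$ over $E$ with a basis of this kind, and $A\otimes_EG\in\mathcal F$ represents $Y\kos\g$. An object $X\in\Sg(R)[I]$ is a summand of the image of some such $Y$. By \ref{koszul}, $X$ is a summand of $X\kos\g$, hence of $Y\kos\g$. So $\Sg(R)[I]$ is the closure of $\mathcal F$ under summands, and the same holds over $R'$. By Lemma \ref{l:toda}, it suffices to construct $\Psi$ on $\mathcal F$, and to show there that it preserves brackets when $r=4$.

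\emph{Morphisms.} For $G\in\mathcal F$, the basis elements of degree at most $j$ span a DG submodule that is perfect over both $E$ and $E'$. Let $G^{>j}\in\mathcal F$ be the quotient. The $A$-linear projection $\tau_j\colon G\to G^{>j}$ is invertible in both singularity categories. We claim that for $F\in\mathcal F$ the map
\begin{equation}\label{colim}
\varinjlim_j\Hom_{\D(R)}(F,G^{>j})\longrightarrow\Hom_{\Sg(R)}(F,G),\qquad u\mapsto\tau_j^{-1}u,
\end{equation}
is bijective.

Since $G^{>j}$ vanishes in degrees at most $j$, each perfect complex $P$ satisfies $\Hom_{\D(R)}(P,G^{>j})=0$ for $j\gg0$. A morphism that vanishes in $\Dsg(R)$ factors through a perfect complex, so \eqref{colim} is injective. Any morphism $F\to G$ in $\Dsg(R)$ has the form $vs^{-1}$, where $P\to Y\xra{s}F\to\Sigma P$ is exact and $P$ is perfect. For $j\gg0$ the map $\tau_jv$ vanishes on $P$, so it factors through $s$. Thus \eqref{colim} is surjective. The same description holds over $R'$.

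\emph{The functor.} By Theorem \ref{t:derived}(3), $\Phi$ fixes the $\tau_j$ and the transition maps in \eqref{colim}. So $\Psi(\tau_j^{-1}u)=\tau_j^{-1}\Phi(u)$ defines $Q$-linear bijections on morphisms. By construction $\Psi(vu)=\Psi(v)\Phi(u)$ whenever $u$ comes from $\D(R)$. In particular $\Psi(v)=\Psi(v\tau_j^{-1})\tau_j$, and therefore
\[
\Psi(v\tau_j^{-1}u)=\Psi(v\tau_j^{-1})\Phi(u)=\Psi(v)\tau_j^{-1}\Phi(u)=\Psi(v)\Psi(\tau_j^{-1}u).
\]
Hence $\Psi$ is a functor, and it is compatible with $\Phi$ under the quotient functors. It commutes with suspension because $\Sigma(G^{>j})=(\Sigma G)^{>j+1}$.

\emph{Brackets.} Let $r=4$, and let $F_0\to F_1\to F_2\to F_3$ be morphisms in $\Sg(R)$ between members of $\mathcal F$, with consecutive composites zero. Replace $F_1,F_2,F_3$, in this order, by quotients $F_i^{>j_i}$ with $j_i\gg0$. By \eqref{colim} we may then assume that the maps lift to maps $u,v,z$ in $\D(R)$ with $vu=0$ and $zv=0$. Choose $\theta\in\langle z,v,u\rangle$. Then $\Phi\theta\in\langle\Phi z,\Phi v,\Phi u\rangle$ by Theorem \ref{t:derived}. The quotient functors are exact, so $\Psi$ sends one element of the given bracket into the bracket of the images. This suffices, by \ref{toda}.
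\end{proof}

\begin{example}\label{e:sharp}
The exponents are optimal. Let $k$ be a field, $Q=k\llbracket x\rrbracket$, $I=(x)$ and $R_e=Q/(x^e)$. The indecomposable objects of $\Sg(R_e)$ are the modules $Q/(x^j)$ with $0<j<e$, and their endomorphism rings there are $Q/(x^{\min\{j,e-j\}})$.

We have $x^2\equiv x^3$ modulo $I^2$. However, $\Sg(R_2)[I]$ has one indecomposable object and $\Sg(R_3)[I]$ has two. Theorem \ref{t:derived} fails here as well, since a generator of $\Ext^1(k,k)$ squares to zero over $R_3$ but not over $R_2$.

We also have $x^3\equiv x^4$ modulo $I^3$. The category $\Sg(R_3)[I]=\Sg(R_3)$ is closed under cones. The category $\Sg(R_4)[I]$ is not, since it contains $k$ but not $Q/(x^2)$. So no equivalence from the first to the second preserves exact triangles.
\end{example}

\begin{corollary}\label{c:whole}
Suppose that $I$ annihilates $\Dsg(R)$ and that $f_i-f_i'\in I^4$ for each $i$. Then $\Psi$ is a $Q$-linear triangle equivalence from $\Sg(R)$ onto a thick subcategory of $\Sg(R')$. If $Q$ is Gorenstein local and $I\ne Q$, then $\Sg(R)\simeq\Sg(R')$.
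\end{corollary}
\begin{proof}
Here $\Sg(R)[I]=\Sg(R)$, so $\Psi$ is a fully faithful exact functor into $\Sg(R')$. Its essential image $\mathsf U=\Sg(R')[I]$ is therefore closed under cones, and so it is thick.

Let $Q$ be Gorenstein local and $I\neq Q$. We claim that if $g\in I$ and $X\kos g\in\mathsf U$, then $X\in\mathsf U$. By the octahedral axiom, $X\kos g^j\in\mathsf U$ for all $j\geq1$. So for $h\in I$ the composite $X\xra{h}X\to X\kos g^j$ vanishes, and hence $h\cdot\id_X\in g^j\End(X)$. The module $\End(X)$ is finitely generated by \ref{sg}, so $h\cdot\id_X=0$ by Krull's intersection theorem. This proves the claim.

For $X\in\Dsg(R')$, the object $X\kos\g$ is represented by a DG $A$-module, so it lies in $\mathsf U$. Applying the claim $m$ times gives $X\in\mathsf U$. Thus $\mathsf U=\Sg(R')$.
\end{proof}

\begin{corollary}\label{c:determinacy}
Let $(R,\m)$ and $(R',\m')$ be complete local complete intersections of the same dimension. Suppose that, for some $s\geq1$, the ideal $\m^s$ annihilates $\Dsg(R)$ and $R/\m^{4s}\cong R'/\m'^{4s}$. Then $\Dsg(R)$ and $\Dsg(R')$ are triangle equivalent.
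\end{corollary}
\begin{proof}
Choose a surjection $Q\to R$, where $(Q,\n)$ is a power series ring over a field of characteristic zero or over a Cohen ring. The coefficient ring is formally smooth over $\mathbb Z$; see \cite[\S\S28--29]{Mat}. So the induced map $Q\to R'/\m'^{4s}$ lifts to a local homomorphism $Q\to R'$, which is surjective because $4s\geq2$.

The kernels of the two surjections are generated by regular sequences $\f$ and $\f'$ of the same length, and $(\f)+\n^{4s}=(\f')+\n^{4s}$. Over a local ring, two generating lists of a module that have the same finite length differ by an invertible matrix. Applying this to $((\f)+\n^{4s})/\n^{4s}$, we may assume that $\f\equiv\f'$ modulo $\n^{4s}$. Now use Corollary \ref{c:whole} with $I=\n^s$, together with \ref{sg}.
\end{proof}

\begin{example}\label{e:mixed}
Let $k$ be a perfect field of characteristic $p>0$, with ring of Witt vectors $W$. Let $R=k\llbracket x_1,\ldots,x_\ell\rrbracket/(h)$ be an isolated hypersurface singularity with $\ell\geq2$. The partial derivatives of $h$ generate an ideal of $R$ containing some power $\m^s$, and $\m^s$ annihilates $\Dsg(R)$ by \ref{sg}. Lift $h$ to $\tilde h\in W\llbracket x_1,\ldots,x_\ell\rrbracket$, let $y$ be a lift of a nonzerodivisor in $\m$, and set
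\[
R'=W\llbracket x_1,\ldots,x_\ell\rrbracket/(\tilde h,\;p-y^{4s}).
\]
The ideal $(\tilde h,p-y^{4s},p)$ has height $3$. So $R'$ is a complete intersection with $\dim R'=\dim R$, and $p$ is a nonzerodivisor on it. Since $R'/\m'^{4s}\cong R/\m^{4s}$, Corollary \ref{c:determinacy} gives $\Dsg(R)\simeq\Dsg(R')$.
\end{example}

Our last result shows that Corollary \ref{c:whole} has no analogue for linear DG enhancements, whatever the exponent. We use the theorem of Hua and Keller \cite[Section 5]{HK}; see also \cite[1.4]{Kal}. It states that two isolated hypersurface singularities $\C\llbracket x_1,\ldots,x_\ell\rrbracket/(f)$ and $\C\llbracket x_1,\ldots,x_\ell\rrbracket/(f')$ are isomorphic $\C$-algebras if their DG singularity categories are $\C$-linearly quasi-equivalent.

\begin{theorem}\label{t:complex}
Let $\ell,e,r$ be positive integers with $r\geq2$ and $\ell(e-2)>re$; for example, $(\ell,e,r)=(3,7,2)$. Let $Q=\C\llbracket x_1,\ldots,x_\ell\rrbracket$, with maximal ideal $\n$, and let $I=\n^e$. Let $f=\sum_{|H|=e}\lambda_Hx^H$, where the $\lambda_H\in\C$ are algebraically independent over $\mathbb Q$. For $h\in I^r$ set $R_h=Q/(f+h)$.
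\begin{enumerate}
\item Each $R_h$ is an isolated singularity, and $I$ annihilates $\Dsg(R_0)$.
\item The categories $\Dsg(R_h)$ are all equivalent as $\C$-linear triangulated categories.
\item Uncountably many of the $R_h$ are pairwise nonisomorphic as $\C$-algebras. Their DG singularity categories are pairwise not $\C$-linearly quasi-equivalent.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The discriminant of $f$ is nonzero, so the partial derivatives $\del_if$ form a regular sequence in $P=\C[x_1,\ldots,x_\ell]$. They are the initial forms of the $\del_i(f+h)$, so $R_h$ is an isolated singularity. For each $H$ there is a derivation $\vartheta$ of $\C$ that sends $\lambda_H$ to $1$ and the other coefficients of $f$ to $0$. Extend it coefficientwise to $Q$. Then $\vartheta(f)=x^H$, which annihilates $\Dsg(R_0)$ by \ref{sg}.

(2) For $r\geq4$ this follows from Corollary \ref{c:whole}. For these particular rings there is also a direct argument, valid for all $r\geq2$. Write $h=\sum_{|H|=e}h_Hx^H$ with $h_H\in I$, and extend the $\lambda_H$ to a transcendence basis $B$ of $\C$ over $\mathbb Q$. Define $\mathbb Q(B)\to Q$ by $\lambda_H\mapsto\lambda_H+h_H$, fixing the other elements of $B$. The extension $\C/\mathbb Q(B)$ is separable algebraic and $Q$ is $I$-adically complete. So this map extends to a ring homomorphism $\iota\colon\C\to Q$ that is congruent to the inclusion modulo $I$.

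Applying $\iota$ to coefficients defines a ring endomorphism $\psi$ of $Q$. It is an automorphism, because it induces the identity on the associated graded ring of $\n$. It satisfies $\psi(f)=f+h$ and $\psi(I)=I$. Hence it induces a $\psi$-semilinear triangle equivalence $\Dsg(R_0)\simeq\Dsg(R_h)$, and $I$ annihilates both sides. As $\psi\equiv\id$ modulo $I$, this equivalence is $\C$-linear, although $\psi$ need not be.

(3) Let $h$ be a form of degree $s=re$, and let $\jac=(\del_1f,\ldots,\del_\ell f)\subseteq P$. By Euler's formula, the Tjurina ideal of $f+h$ is
\[
\mathfrak t_h:=\bigl(f+h,\del_1(f+h),\ldots,\del_\ell(f+h)\bigr)=\bigl(h,\del_1(f+h),\ldots,\del_\ell(f+h)\bigr).
\]
Since the $\del_if$ form a regular sequence, the ideal generated by the $\del_i(f+h)$ has initial ideal $\jac$; see \cite{VV}. As $h$ has order $s$, the initial ideal of $\mathfrak t_h$ in degree $s$ is $\jac_s+\C h$.

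Let $h'$ be another form of degree $s$. An isomorphism of $\C$-algebras $R_h\cong R_{h'}$ lifts to a $\C$-algebra automorphism of $Q$ that sends $f+h$ to a unit multiple of $f+h'$, and hence sends $\mathfrak t_h$ onto $\mathfrak t_{h'}$. Its linear part $\gamma$ satisfies
\[
\gamma f\in\C^\times f\qquad\text{and}\qquad\gamma(\jac_s+\C h)=\jac_s+\C h' .
\]
After rescaling, $\gamma$ lies in the stabilizer $G$ of $f$ in $\mathrm{GL}_\ell(\C)$. The Lie algebra of $G$ consists of the linear syzygies of the $\del_if$. There are none besides zero, because $e\geq3$, so $G$ is finite.

The Hilbert series of $P/\jac$ is $(1+t+\cdots+t^{e-2})^\ell$, and $0<s<\ell(e-2)$. So $(P/\jac)_s$ has dimension at least $2$, and $G$ has uncountably many orbits on the lines in this space. Different orbits give nonisomorphic $\C$-algebras. The last assertion follows from the theorem of Hua and Keller.
\end{proof}

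\end{document}
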